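# A short proof of the Kim–Phan–Tsai theorem on elliptic equations with drift in weak $L^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Phan and Tsai proved $W^{1,p}$-solvability of the Dirichlet problem for $-\Delta u+\operatorname{div}(ub)+cu$ when $b\in L^{n,\infty}$ is the sum of a field with nonnegative divergence and a field that is small at small scales. We give a short proof from Sobolev's inequality and the $L^p$ theory of the Laplacian. It also removes the extra hypotheses previously needed for $p<2$. We then prove their four other main theorems, with extensions.

## 1. Results

Let $\Omega\subset\mathbb R^n$, $n\ge3$, be a bounded domain. Put $X_p=W^{1,p}_0(\Omega)$, with norm $\|\nabla u\|_p$, and $Y_p=W^{-1,p}(\Omega)=(X_{p'})^*$. Write $1/p^*=1/p-1/n$ and $1/p_*=1/p+1/n$, and let $\|\cdot\|_{p,\tau}$ be the Lorentz quasi-norm. Functions on $\Omega$ are extended by zero. We study the mutually adjoint operators
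$$Lu=-\Delta u+\operatorname{div}(ub)+cu,\qquad L^*v=-\Delta v-b\cdot\nabla v+cv$$
under the hypothesis
$$\begin{gathered}b=b_1+b_2,\qquad \|b_1\|_{n,\infty}\le M,\qquad \operatorname{div}b_1\ge0,\qquad 0\le c\in L^{n/2,\infty},\\ \sup_{x\in\Omega}\|b_2\|_{L^{n,\infty}(\Omega\cap B_r(x))}\le\varepsilon\quad\text{for some }r>0.\end{gathered}\tag{H}$$

**Theorem 1.** *Let $\Omega$ be $C^1$ and $n'<p<n$. There is $\varepsilon=\varepsilon(n,\Omega,p,M)>0$ such that, if* (H) *holds and $\|c\|_{n/2,\infty}\le M$, then $L:X_p\to Y_p$ and $L^*:X_{p'}\to Y_{p'}$ are isomorphisms. Their inverses have norm at most $C(n,\Omega,p,M,r)$.*

### Previous results

Kim and Tsai [KT] proved this for $b_2=0$ and $c=0$, assuming $\operatorname{div}b_1\in L^{n/2,\infty}$ when $p<2$. Without that assumption, Kwon [K] and Chernobai–Shilkin [CS] obtained results for exponents near $2$.

The main theorem of Kim, Phan and Tsai [KPT, Theorem 2.1] is Theorem 1 with two more hypotheses when $p<2$:

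- $\|\operatorname{div}b_1\|_{n/2,\infty}\le M$;
- $b_2=b_{21}+b_{22}$, where $b_{21}\in L^n$, and both $b_{22}$ and $\operatorname{div}b_{22}$ are small at scale $r$.

Their constant also depends on $b_{21}$.

The only proof I know is the original one. It imports the theorem of [KT], which rests on Moser's method, Calderón–Zygmund estimates in weak spaces, and interpolation. It then runs the method of continuity with separate a priori estimates for $p\ge2$ and $p<2$. The second case needs further bilinear estimates and mollification estimates in Lorentz spaces.

### What is new

Section 3 proves Theorem 1 in three steps.

1. Testing with truncations bounds the solution directly in $L^{p^*,p}$.
2. This is exactly the norm that controls the lower-order terms, so the case $b_2=0$ reduces to the Poisson equation.
3. Subtracting averages over cubes splits the $b_2$ term into a small operator and an operator of finite rank. One argument then covers every $p$.

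The proof uses no result of [KT] or [KPT], and no interpolation, mollification or continuity argument. Sections 4 and 5 reuse these steps to prove two further theorems.

**Theorem 2.** *Let $\Omega$ be $C^{1,1}$ and $1<q<n/2$. Assume* (H) *with $\varepsilon=\varepsilon(n,\Omega,q,M)$ small, and $\|c\|_{n/2,\infty}\le M$. For $g\in L^q$, the equation $L^*v=g$ has a unique solution in $X_{q^*}$, and*
$$\|v\|_{W^{2,q}}\le C(n,\Omega,q,M,r)\|g\|_q.$$
*The same holds for $L$ if $\operatorname{div}b\in L^{n/2,\infty}$, with $C$ depending also on $\|\operatorname{div}b\|_{n/2,\infty}$.*

**Theorem 3.** *Let $\Omega$ be $C^{1,1}$. There is $p_1=p_1(n,\Omega,M)>n$ with the following property. Let $n\le s<p_1$. Assume* (H) *with $\varepsilon=\varepsilon(n,\Omega,s,M)$ small, and $c\in L^\sigma$ for some $\sigma>s_*$. Then*
$$L^*:X_s\to Y_s,\qquad L:X_{s'}\to Y_{s'},\qquad L,L^*:X_2\to Y_2$$
*are isomorphisms. Their inverses have norm at most $C(n,\Omega,s,M,r,\sigma,\|c\|_\sigma)$.*

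These imply Theorems 2.2–2.5 of [KPT], as Section 6 verifies. Theorem 3 also gives solvability in $W^{1,p}_0$ for all data in $W^{-1,p}$ when $p$ is slightly below $n'$. This was left open in the introduction of [KT].

**Credit for ideas.** Lemma 4 is a discrete form of Talenti's rearrangement estimate [Tal], organized like Tartar's proof of the Sobolev–Lorentz inequality [Tar]. The logarithmic estimate in Proposition 6 follows Droniou [D] and is also used in [KPT]. Lemma 7 combines Moser's logarithmic test function [M] with the paraboloid comparison familiar from Krylov–Safonov theory. Passing from Hölder continuity to gradient estimates through the Miranda–Nirenberg inequality is an idea of [KT].

## 2. Classical tools

**(T1) Hölder and Sobolev inequalities** [O, P]. We have $\|fg\|_{p,\tau}\le C\|f\|_{a,\infty}\|g\|_{d,\tau}$ when $1/p=1/a+1/d<1$, and $\int|fg|\le C\|f\|_{p,\tau}\|g\|_{p',\tau'}$. For $1<p<n$, $u\in X_p$ and any cube $Q$,
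$$\|u\|_{p^*,p}\le C\|\nabla u\|_p,\qquad \|u-u_Q\|_{L^{p^*,p}(Q)}\le C\|\nabla u\|_{L^p(Q)},$$
where $u_Q$ is the mean over $Q$. The version on cubes follows from the one on $\mathbb R^n$ by extension, Poincaré's inequality and scaling. By duality,
$$\|f\|_{Y_p}\le C\|f\|_{p_*,p}\le C\|f\|_{p_*}\qquad(n'<p<\infty).$$
These constants depend only on $n$ and the exponents. Consequently, for any vector field $b$ and function $c$,
$$\begin{aligned}\|ub\|_p&\le C\|b\|_{n,\infty}\|u\|_{p^*,p}&&(1<p<n),\\ \|cu\|_{Y_p}&\le C\|c\|_{n/2,\infty}\|u\|_{p^*,p}&&(n'<p<n).\end{aligned}\tag{1}$$

**(T2) The Laplacian.** Let $1<p<\infty$. If $\Omega$ is $C^1$, then $-\Delta:X_p\to Y_p$ is an isomorphism [JK, Theorem 1.1]. If $\Omega$ is $C^{1,1}$, so is $-\Delta:W^{2,p}\cap X_p\to L^p$ [GT, Theorem 9.15].

The last tool is not needed for Theorem 1.

**(T3) Marcinkiewicz's theorem** [G, Theorem 1.4.19]. Let $T$ be linear, with $\|T1_E\|_{d_i}\le N|E|^{1/a_i}$ for $i=0,1$ and all measurable $E\subset\Omega$. Assume $1<a_i,d_i<\infty$, $a_0\ne a_1$ and $d_0\ne d_1$. Then $\|Tg\|_{d,\tau}\le CN\|g\|_{a,\tau}$ for simple $g$, whenever $1\le\tau<\infty$ and $(1/a,1/d)$ lies on the open segment joining the points $(1/a_i,1/d_i)$.

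In our applications $T$ is continuous on a Lebesgue space containing $L^{a,\tau}$, so the bound extends to all $g\in L^{a,\tau}$.

## 3. Proof of Theorem 1

Put $Au=-\Delta u+\operatorname{div}(ub_1)+cu$. Since $b_1\in L^2$, the condition $\operatorname{div}b_1\ge0$ gives, by density,
$$-\int b_1\cdot\nabla\psi\ge0\qquad(0\le\psi\in X_2).\tag{2}$$
Let $\mu$ denote multiplication by $\operatorname{div}b_1$, defined by $\langle\mu u,v\rangle=-\int b_1\cdot(u\nabla v+v\nabla u)$. By (1), $\mu:X_p\to Y_p$ has norm at most $CM$ for $n'<p<n$. Moreover,
$$\langle\mu u,v\rangle\ge0\qquad\text{if }u,v\in X_2\text{ and }uv\ge0.\tag{3}$$
For bounded $u,v$ this is (2), and the general case follows by truncation. Hence
$$\langle Au,u\rangle=\|\nabla u\|_2^2+\tfrac12\langle\mu u,u\rangle+\int cu^2\ge\|\nabla u\|_2^2.$$
By Lax–Milgram, $A,A^*:X_2\to Y_2$ have inverses of norm at most $1$.

### Step 1. Level sets

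Suppose $u\in X_2$ solves $Au=-\operatorname{div}F$ or $A^*u=-\operatorname{div}F$, with $F\in L^2$. Let $\phi$ be one of the functions
$$\phi(t)=\min\{(t-a)_+,\,a'-a\}\quad(0\le a\le a'),\qquad \phi(t)=\frac t{1+|t|}.$$
Both $u\nabla\phi(u)$ and $\phi(u)\nabla u$ are gradients of nonnegative elements of $X_2$, namely $\int_0^ut\phi'(t)\,dt$ and $\int_0^u\phi(t)\,dt$. So when we test either equation with $\phi(u)$, the lower-order terms are nonnegative, by (2) and $c\ge0$. Cauchy–Schwarz then gives
$$\int\phi'(u)|\nabla u|^2\le\int\phi'(u)|F|^2,\tag{4}$$
where we set $\phi'=0$ at corners.

**Lemma 4.** *Let $u\in X_2$ solve $Au=f$ or $A^*u=f$, with $f\in Y_p$. Then, with $C=C(n,p)$,*
$$\|u\|_{p^*,p}\le C\|f\|_{Y_p}\qquad(2\le p<n),\tag{5}$$
$$\|u_+\|_\infty\le C|\{u>0\}|^{1/n-1/p}\|f\|_{Y_p}\qquad(n<p<\infty).\tag{6}$$

*Proof.* By Hahn–Banach, $f=-\operatorname{div}F$ with $\|F\|_p=\|f\|_{Y_p}$. It suffices to treat $u_+$, and we may assume $u_+\ne0$. Put
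$$m_k=2^{-k}|\{u>0\}|,\qquad t_k=\inf\{t\ge0:|\{u>t\}|\le m_k\}.$$
Then $t_0=0$ and $|\{u>t_k\}|\le m_k\le|\{u\ge t_k\}|$. The sets $E_k=\{t_k<u<t_{k+1}\}$ are disjoint.

Apply Sobolev's inequality to $\min\{(u-t_k)_+,t_{k+1}-t_k\}$, followed by (4) and Hölder's inequality:
$$(t_{k+1}-t_k)\,m_{k+1}^{1/2-1/n}\le C\|\nabla u\|_{L^2(E_k)}\le Cm_k^{1/2-1/p}\|F\|_{L^p(E_k)}.$$
Thus $t_{k+1}-t_k\le Cm_k^{1/n-1/p}\|F\|_{L^p(E_k)}$. For $p>n$, summing over $k$ gives (6).

For $p<n$, the numbers $a_k=t_km_k^{1/p^*}$ satisfy
$$a_0=0,\qquad a_{k+1}\le2^{-1/p^*}a_k+C\|F\|_{L^p(E_k)}.$$
Young's inequality for sequences gives $\sum a_k^p\le C\|F\|_p^p$. Since $t_k$ is the value at $m_k$ of the decreasing rearrangement of $u_+$, we have $\|u_+\|_{p^*,p}^p\le C\sum a_k^p$. ∎

### Step 2. The case $b_2=0$

**Proposition 5.** *Let $\Omega$ be $C^1$, $n'<p<n$ and $\|c\|_{n/2,\infty}\le M$. Then $A:X_p\to Y_p$ has an inverse of norm at most $C(n,\Omega,p,M)$.*

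*Proof.* By duality, it suffices to treat both $A$ and $A^*$ for $2\le p<n$. They are injective because $X_p\subset X_2$. Let $\|f\|_{Y_p}\le1$, and let $u,v\in X_2$ solve $Au=f$ and $A^*v=f$. Then
$$-\Delta u=f-\operatorname{div}(ub_1)-cu,\qquad -\Delta v+\mu v=h:=f+\operatorname{div}(vb_1)-cv.$$
By (5) and (1), both right sides are bounded in $Y_p$. By (T2), it only remains to bound $\|\mu v\|_{Y_p}$. Under the hypothesis $\|\operatorname{div}b_1\|_{n/2,\infty}\le M$ of [KPT], this too follows from (5) and (1).

To dispense with that hypothesis, put $y=(-\Delta)^{-1}h$ and $z=(-\Delta)^{-1}(\mu|y|)$. Both are bounded in $X_p$, and $z\ge0$ by (3) and the maximum principle. For either sign, $\zeta=\pm(v-y)-z$ satisfies
$$-\Delta\zeta=-\mu(|y|\pm v),\qquad |y|\pm v\ge0\ \text{ on }\{\zeta>0\}.$$
Testing with $\zeta_+$ and using (3) gives $\zeta\le0$. Hence $|v|\le Z:=|y|+z$. For $\psi\in C_c^\infty(\Omega)$, apply (3) to $Z\pm v$ and each of $\psi_+,\psi_-$ to obtain
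$$|\langle\mu v,\psi\rangle|\le\langle\mu Z,|\psi|\rangle\le C\|\psi\|_{X_{p'}}.$$
This is the required bound. ∎

### Step 3. Adding $b_2$

**Proposition 6.** *Let $1<p<n$, with $c=0$ if $p\le n'$. Suppose $A:X_p\to Y_p$ has an inverse of norm at most $N$. If* (H) *holds with $\varepsilon=\varepsilon(n,p,N)$ small, then $L:X_p\to Y_p$ has an inverse of norm at most $C(n,\Omega,p,N,r)$.*

*Proof.* Partition $\mathbb R^n$ into congruent cubes of diameter $r/2$, and let $Pu=u_Q$ on each cube $Q$. Write $L=L_0+K$, where
$$L_0u=Au+\operatorname{div}\big((u-Pu)b_2\big),\qquad Ku=\operatorname{div}\big((Pu)b_2\big).$$
Let $\ell\in\{2,p\}$. Applying (T1) on each cube and summing $\ell$-th powers gives
$$\|(u-Pu)b_2\|_\ell\le C(n,\ell)\,\varepsilon\|\nabla u\|_\ell.$$
For small $\varepsilon\le1$, a Neumann series therefore inverts $L_0:X_\ell\to Y_\ell$ for both values of $\ell$. The two inverses agree where both are defined, because one of $X_2,X_p$ contains the other.

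The operator $K$ has finite rank. Since $\|b_2\|_\ell\le C$ and $\|Pu\|_\infty\le C\|u\|_1$, it satisfies $\|Ku\|_{Y_\ell}\le C\|u\|_1$. By the Fredholm alternative, it suffices to prove that $u\in X_p$ and $\|Lu\|_{Y_p}\le1$ imply $\|u\|_{X_p}\le C$.

Split $u=z+w$, with $z=L_0^{-1}Lu$ and $w=-L_0^{-1}Ku$. Then $\|z\|_{X_p}+\|Pz\|_\infty\le C$. Also $w\in X_2\cap X_p$, even when $p<2$, and
$$\|w\|_{X_2}+\|w\|_{X_p}\le C\|u\|_1\le C(1+\|w\|_1).\tag{7}$$
The identity $Lw=-Kz$ reads $Aw=-\operatorname{div}((w+Pz)b_2)$. So (4), with $\phi(t)=t/(1+|t|)$, gives
$$\|\nabla\log(1+|w|)\|_2\le\Big\|\frac{w+Pz}{1+|w|}\,b_2\Big\|_2\le C.$$
By the Poincaré and Chebyshev inequalities, $|\{|w|>k\}|^{1/2}\le C/\log(1+k)$ for $k>0$. Hence
$$\|w\|_1\le k|\Omega|+\frac{C\|w\|_{X_2}}{\log(1+k)}.$$
Insert this in (7), and fix $k$ large enough to absorb the last term. This gives $\|w\|_{X_p}\le C$. ∎

Propositions 5 and 6 prove Theorem 1 for $L$. Taking adjoints proves it for $L^*$. ∎

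## 4. Proof of Theorem 2

Fix $1<q_0<q<q_1<n/2$. Choose $\varepsilon$ so that Theorem 1 applies at $q_0^*,q^*,q_1^*$ and at their Hölder conjugates. Since $L^q\subset Y_{q^*}$, there is a unique solution $v\in X_{q^*}$.

The map $g\mapsto\nabla v$ is bounded from $L^{q_i}$ to $L^{q_i^*}$, and $g\mapsto v$ is bounded from $L^{q_i}$ to $L^{q_i^{**}}$. By (T3),
$$\|\nabla v\|_{q^*,q}+\|v\|_{q^{**},q}\le C\|g\|_q.$$
By (T1), $-\Delta v=g+b\cdot\nabla v-cv$ has $L^q$ norm at most $C\|g\|_q$. Now apply (T2).

For $L$ the argument is the same, using $\operatorname{div}(ub)=b\cdot\nabla u+u\operatorname{div}b$. ∎

## 5. Proof of Theorem 3

Because Proposition 6 allows $p\le n'$, regularity theory is needed only for $A^*=-\Delta-b_1\cdot\nabla$. We take $c=0$ until the last paragraph of this section.

**Lemma 7.** *There are $\alpha\in(0,1)$ and $C$, depending only on $n,\Omega,M$, such that $v=(A^*)^{-1}g$ satisfies $[v]_{C^\alpha}\le C\|g\|_{n/(2-\alpha)}$.*

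*Proof.* For a ball $B\subset\mathbb R^n$, let $X(B)$ consist of the functions in $H^1(\mathbb R^n)$ that vanish a.e. outside $B\cap\Omega$. It is a closed subspace of $X_2$. An equation holds "in $B$" if it holds against all test functions in $X(B)$.

Suppose $z\in H^1(B)$, $A^*z=g$ in $B$, and $z_+1_B\in X(B)$. The truncations used in Lemma 4 are then admissible. The proof of (6), with $p=q^*$, gives
$$\sup_Bz\le C(n,q)\,|B\cap\{z>0\}|^{2/n-1/q}\|g\|_{L^q(B)}\qquad(n/2<q<n).\tag{8}$$

*Oscillation decay.* We claim that there is $\lambda=\lambda(n,\Omega,M)\in(0,1)$ such that
$$\operatorname{osc}_{B_{R/8}}h\le\lambda\operatorname{osc}_{B_R}h\tag{9}$$
whenever $h\in X_2\cap L^\infty$ and $A^*h=0$ in $B_R$. Here $R\le1$ and the center is arbitrary.

Rescale the ball to $B_4(0)$, which preserves the hypotheses on $b_1$. Let $U$ be an affine function of $h$ with infimum $-1$ and supremum $1$ on $B_4$. We are free to change the sign of $U$.

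- If $B_2\subset\Omega$, put $\rho=1$ and choose the sign so that $U\le0$ on at least half of $B_1$.
- Otherwise, put $\rho=3$ and choose the sign so that the constant value of $U$ outside $\Omega$ is nonpositive. Since $\partial\Omega$ is Lipschitz, $|B_3\setminus\Omega|$ is bounded below, uniformly in the rescaling.

In both cases $|B_\rho\cap\{U\le0\}|$ is bounded below, and $U_+=0$ on $B_{\rho+1}\setminus\Omega$.

For $0<\kappa<1/2$, put $W=\log\frac{1+\kappa}{1+\kappa-U_+}$. Fix $0\le\eta\in C_c^\infty(B_{\rho+1})$ with $\eta=1$ on $B_\rho$. Testing $A^*U=0$ with $\eta^2\big[(1+\kappa-U_+)^{-1}-(1+\kappa)^{-1}\big]$ gives
$$\int\eta^2|\nabla W|^2\le\int\eta|\nabla W|\,\big(2|\nabla\eta|+\eta|b_1|\big).$$
So $\|\nabla W\|_{L^2(B_\rho)}\le C$, independently of $\kappa$. Since $W=0$ on $\{U\le0\}$, Poincaré's inequality gives $\|W\|_{L^2(B_\rho)}\le C$. Therefore
$$|B_1\cap\{U>1-\kappa\}|\le C|\log2\kappa|^{-2}.$$

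Now let $z=U-1+\kappa(1-|x|^2)$ on $B_4$. Then
$$A^*z=\kappa(2n+2b_1\cdot x),\qquad \{z>0\}\subset B_1\cap\{U>1-\kappa\}\subset\Omega.$$
By (8) with $q=2n/3$, we have $z\le C\kappa|\log2\kappa|^{-1/n}$. Fix $\kappa$ so that this is at most $\kappa/4$. Then $U\le1-\kappa/2$ on $B_{1/2}$, which proves (9) with $\lambda=1-\kappa/4$.

*Conclusion.* Choose $\alpha\in(0,1)$ with $8^\alpha\lambda<1$. Put $q=n/(2-\alpha)$ and normalize $\|g\|_q=1$. By (6), $\|v\|_\infty\le C$.

Given $B_R$ with $R\le1$, Lax–Milgram provides $w\in X(B_R)$ with $A^*w=g$ in $B_R$. By (8), $\|w\|_\infty\le CR^\alpha$. Applying (9) to $v-w$ gives
$$\operatorname{osc}_{B_{R/8}}v\le\lambda\operatorname{osc}_{B_R}v+CR^\alpha.$$
Since $8^\alpha\lambda<1$, induction over $R=8^{-j}$ yields $\operatorname{osc}_{B_R}v\le CR^\alpha$. ∎

**The Miranda–Nirenberg inequality** [N]. Put $\theta=(1-\alpha)/(2-\alpha)$. For $1<m<\infty$,
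$$\|\nabla v\|_{m/\theta}\le C\|v\|_{W^{2,m}}^{\theta}[v]_{C^\alpha}^{1-\theta}.\tag{10}$$
We recall the standard pointwise proof. Let $H=|\nabla v|+\mathcal M(1_\Omega|\nabla^2v|)$, where $\mathcal M$ is the maximal operator. Averaging Taylor's formula over an interior cone with vertex $x$ and height $\rho\le\rho_0(\Omega)$ gives, for a.e. $x$,
$$|\nabla v(x)|\le C\big(\rho H(x)+\rho^{\alpha-1}[v]_{C^\alpha}\big).$$
For $\rho>\rho_0$ this is trivial. Optimizing in $\rho$ gives $|\nabla v|\le CH^\theta[v]_{C^\alpha}^{1-\theta}$, and the maximal theorem gives (10).

**Inverting $A^*$ on $X_s$.** Since $\theta<1/2$, we can fix $m\in(1,n/2)$ with $p_1:=m/\theta>n$. Let $Tg=\nabla(A^*)^{-1}g$. By (10), Theorem 2 and Lemma 7,
$$\|T1_E\|_{p_1}\le C|E|^{\theta/m+(1-\theta)(2-\alpha)/n}=C|E|^{1/p_1+1/n}.$$
The energy estimate gives $\|T1_E\|_2\le C|E|^{1/2+1/n}$. By (T3), $T:L^{s_*,s}\to L^s$ is bounded for $2<s<p_1$.

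For $g\in Y_s$, put $y=(-\Delta)^{-1}g$. Then
$$(A^*)^{-1}g=y+(A^*)^{-1}(b_1\cdot\nabla y),\qquad \|b_1\cdot\nabla y\|_{s_*,s}\le C\|g\|_{Y_s}.$$
So $A^*:X_s\to Y_s$ and its adjoint $A:X_{s'}\to Y_{s'}$ have inverses of norm at most $C(n,\Omega,s,M)$. By Proposition 6 with $p=s'$, the operator $-\Delta-b\cdot\nabla:X_s\to Y_s$ is an isomorphism, with the required bound.

**Adding $c$.** Proposition 6 with $p=2$ and $N=1$ inverts $L$ and $L^*$ on $X_2$, with $\varepsilon$ and $C$ independent of $c$. Define $t<\infty$ by $1/t=1/s_*-1/\sigma$, so that $\|cv\|_{Y_s}\le C\|c\|_\sigma\|v\|_t$. Since $s\ge n$, the embedding $X_s\subset L^t$ is compact. Hence $L^*:X_s\to Y_s$ is Fredholm of index zero, and Ehrling's inequality gives
$$\|v\|_{X_s}\le C\|L^*v\|_{Y_s}+C\|v\|_t\le C\|L^*v\|_{Y_s}+\tfrac12\|v\|_{X_s}+C\|v\|_2.$$
Finally, $\|v\|_2\le C\|L^*v\|_{Y_2}\le C\|L^*v\|_{Y_s}$. This proves the assertion for $L^*$, and duality gives it for $L$. ∎

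## 6. Recovering the statements of [KPT]

**Theorems 2.1–2.3** are contained in Theorems 1 and 2. For Theorem 2.3, the hypotheses there give $\|\operatorname{div}b\|_{n/2,\infty}\le C(n,\Omega,M,r)$ by a finite covering.

Theorems 2.4 and 2.5 assume $c\in L^{p_*}$ with $p>n$, and allow a third summand $b_3\in L^n$. After decreasing $r$, depending on $b_3$, we absorb $b_3$ into $b_2$ at the cost of a fixed factor in $\varepsilon$. Theorem 3 then applies for any fixed $s\in(n,\min\{p,p_1\})$.

**Theorem 2.4** asserts unique solvability of $L^*v=g$ in $X_2$, together with two regularity estimates. Solvability is part of Theorem 3.

(i) For $g\in Y_p$, Theorem 3 gives $\|v\|_{W^{1,n+\delta_1}}\le C\|g\|_{Y_p}$ with $\delta_1=s-n$.

(ii) For $g\in L^q$ with $q>n/2$, choose $s$ so that also $s_*<q$, and fix $t\in(n/2,s_*)$. Then $v\in X_s\subset L^\infty$, and $\|g+b\cdot\nabla v-cv\|_t\le C\|g\|_q$. By (T2), $\|v\|_{W^{2,n/2+\delta_2}}\le C\|g\|_q$ with $\delta_2=t-n/2$.

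**Theorem 2.5(i)** asserts, for some $l_0\in(n',(n/2)')$, that $u\in L^{l_0}$ vanishes if $\int uL^*\phi=0$ for all $\phi$ in
$$\mathcal D=\{\phi\in C^2(\Omega)\cap C^{1,1}(\overline\Omega):\phi|_{\partial\Omega}=0\}.$$
Take $l_0=t'$, with $t$ as above. The map $L^*:W^{2,t}\cap X_t\to L^t$ is bounded by (T1), and its range contains $C_c^\infty(\Omega)$ by (ii). Since $\mathcal D$ is dense in $W^{2,t}\cap X_t$, we get $u=0$.

To check the density, first localize, flatten the boundary, reflect oddly and mollify with a radial kernel. This gives approximants $\psi\in C^{1,1}(\overline\Omega)$ vanishing on $\partial\Omega$. Next take a locally finite partition of unity $\chi_j\in C_c^\infty(\Omega)$, and mollifications $\psi_j$ of $\psi$ with
$$\|\chi_j\|_{C^2}\|\psi_j-\psi\|_{C^1(\operatorname{supp}\chi_j)}+\|\chi_j\nabla^2(\psi_j-\psi)\|_t\le2^{-j}\delta.$$
We have $|\nabla^2\psi_j|\le\|\nabla^2\psi\|_\infty$ on $\operatorname{supp}\chi_j$. Hence $\sum\chi_j\psi_j$ belongs to $\mathcal D$, and it lies within $C\delta$ of $\psi$ in $W^{2,t}$.

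**Theorem 2.5(ii)** asserts that $Lu=f$ has a unique solution in $\bigcap_{m<n'}X_m$ for each $f\in\bigcap_{m<n'}Y_m$. Theorem 3 gives a unique solution in $X_{s'}$. The map $F\mapsto\nabla L^{-1}\operatorname{div}F$ is bounded on $L^{s'}$ and on $L^2$, hence on $L^m$ for $s'<m<2$ by (T3). So this solution lies in $X_m$ for every $m<n'$. ∎
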